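\documentclass[12pt]{article}
\usepackage{amssymb,bm,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\Gth}{\theta}
\newcommand{\Gk}{\kappa}
\newcommand{\Ge}{\epsilon}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\Id}{\mathrm{Id}}
\bmdefine\Bu{u}
\bmdefine\Be{e}
\bmdefine\Br{r}
\bmdefine\BR{R}
\bmdefine\BG{G}
\bmdefine\BE{E}

\begin{document}
\title{An elementary proof of the Korn inequalities for shells with zero
Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabovsky and Harutyunyan proved that the Korn constant of a shell of
thickness $h$, with one principal curvature zero and the other positive, is of
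order $h^{3/2}$. We give a short proof of this theorem, and of the accompanying
first-and-a-half Korn inequality, under the same boundary conditions. The lower
bound uses integration by parts, the one-dimensional Poincar\'e inequality, and
an explicit operator on an interval that removes the boundary values of a
function while staying close to the identity in $L^2$. Neither harmonic
functions nor any previously known Korn inequality are needed. The upper bound
comes from one test field, which serves for both flat and curved shells and
requires no derivatives of the curvature.
\end{abstract}

\section{Introduction}
\label{sec:1}
Let $V$ be a space of displacements of an elastic body that contains no
nontrivial infinitesimal rigid motion. The best constant in the first Korn
inequality on $V$ is
\[
K(V)=\inf_{\Bu\in V\setminus\{0\}}
\frac{\|(\grad\Bu)_{\rm sym}\|^2}{\|\grad\Bu\|^2},
\]
where $\|\cdot\|$ is the $L^2$ norm. For a shell this constant tends to zero
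with the thickness $h$, at a rate that matters in the theory of buckling
\cite{grtr07}. Grabovsky and Harutyunyan found the rate $h^{3/2}$, first for
circular cylinders \cite{grha14} and then for shells with one vanishing and one
positive principal curvature \cite{grha18}. Harutyunyan \cite{haru17} obtained
the rates $h$ and $h^{4/3}$ for positive and negative Gaussian curvature.

The hard step in \cite{grha18} is the ``first-and-a-half'' Korn inequality,
(\ref{K15}) below. It is proved there on two-dimensional cross-sections, by
comparing the normal displacement with the solution of a Dirichlet problem and
applying a sharp inequality for harmonic functions on thin rectangles from
\cite{grha14}. This is done for a simplified gradient, and a further argument
restores the true one. Later, Harutyunyan \cite{haru18} proved an inequality of
this type in general thin domains without boundary conditions, Yao \cite{yao}
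gave a coordinate-free proof of the $h^{3/2}$ law for clamped shells, and
Avetisyan, Harutyunyan and Hovsepyan \cite{ahh} treated narrow shells. These
proofs also go through harmonic functions and a simplified gradient. The other
standard approach to thin bodies, due to Kohn and Vogelius \cite{kovo85},
applies the classical Korn inequality on cells of size $h$.

The purpose of this paper is to prove the theorems of \cite{grha18} without
these tools. For a field vanishing on the whole boundary, Korn's inequality
follows at once from the identity
$\int u_{i,j}u_{j,i}=\int u_{i,i}u_{j,j}$. In a shell the identity fails because
the two faces are free. Multiplying by a cut-off function of the thickness
variable repairs it, but controls the gradient only away from the faces, and a
separate argument must then recover the rest; see \cite{bcn} for plates. Instead
of cutting off the normal displacement, we subtract from it two strongly
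compressed copies of itself, one at each face. The difference vanishes on the
faces, so the identity applies. Compression makes $L^2$ norms small and commutes
with tangential derivatives, so the error can be absorbed. This works for the
true gradient and on the whole thickness.

Rescaled copies of a function are a familiar device. Nitsche \cite{nits81} used
them to build a strain-preserving extension in his proof of the second Korn
inequality, and testing with a function corrected by a transformed copy of
itself is the idea of $T$-coercivity \cite{bcc12}. From \cite{grha18} we keep
the division into three cross-sections, the estimate on the cross-section
parallel to the mid-surface (Lemma~\ref{lem:t}), and the idea of multiplying the
circumferential strain by the normal displacement. The Kirchhoff form of the
test field and its length scale $h^{1/4}$ also come from
\cite{grha14,grha18}. Our contribution is the treatment of the two thin
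cross-sections, where the difficulty lies, and a construction of the test field
that needs no distinction of cases.

\section{Preliminaries}
\label{sec:2}
We work in the setting of \cite{grha18}. The mid-surface $\Br(\Gth,z)$ is of
class $C^2$ and is parametrized by lines of curvature. Its unit normal is
$\Be_t$, and $\Br_{,\Gth}=A_\Gth\Be_\Gth$, $\Br_{,z}=A_z\Be_z$, where
$\Be_\Gth$, $\Be_z$ are unit vectors and $A_\Gth,A_z>0$. Indices after a comma
denote partial derivatives. The shell $\CC_h$ is the image of the box
\[
\Pi_h=I_h\times[0,p]\times[L_-,L_+],\qquad I_h=[-h/2,h/2],
\]
under the map $\BR(t,\Gth,z)=\Br+t\Be_t$. The shells with zero Gaussian
curvature considered in \cite{grha18} are those with
\begin{equation}
\label{abc}
\Gk_z=0,\qquad A_z=B'(z),\qquad A_\Gth=a(\Gth)B(z)+b(\Gth),\qquad
\Gk_\Gth=\frac{c(\Gth)}{A_\Gth},
\end{equation}
where $\Gk_z$, $\Gk_\Gth$ are the principal curvatures. Cylinders have $a=0$ and
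cones have $b=0$. We need $a$, $b$, $c$ only to be continuous on $[0,p]$, and $c$
may have any sign unless stated otherwise.

Taking $B(z)$ as a new coordinate, we may assume that $B(z)=z$. The orthonormal
frame $(\Be_t,\Be_\Gth,\Be_z)$ depends only on $\Gth$, with
\[
\Be_t'=c\Be_\Gth,\qquad\Be_\Gth'=-c\Be_t-a\Be_z,\qquad\Be_z'=a\Be_\Gth.
\]
Moreover $\BR_{,t}=\Be_t$, $\BR_{,\Gth}=J\Be_\Gth$ and $\BR_{,z}=\Be_z$, where
$J=A_\Gth+tc$. In this frame the gradient of
$\Bu=u_t\Be_t+u_\Gth\Be_\Gth+u_z\Be_z$ is therefore
\begin{equation}
\label{grad}
\BG=\grad\Bu=
\begin{bmatrix}
u_{t,t} & (u_{t,\Gth}-cu_\Gth)/J & u_{t,z}\\[1ex]
u_{\Gth,t} & (u_{\Gth,\Gth}+cu_t+au_z)/J & u_{\Gth,z}\\[1ex]
u_{z,t} & (u_{z,\Gth}-au_\Gth)/J & u_{z,z}
\end{bmatrix}.
\end{equation}
We write $\BE=(\BG+\BG^T)/2$ for its symmetric part.

Let $h_0\le1$ be any thickness for which the coordinates are nondegenerate, so
that
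\begin{equation}
\label{m}
m\le J\le1/m\quad\text{on }\Pi_{h_0}
\end{equation}
for some $m\in(0,1]$. (The statements in \cite{grha18} take $h_0=1$.) Throughout,
$0<h\le h_0$, and no other smallness of $h$ is required. The volume element is
$J\,dt\,d\Gth\,dz$, so the norm of $L^2(\CC_h)$ is equivalent, uniformly in $h$,
to the one we use from now on:
\[
(f,g)=\int_{\Pi_h}fg\,dt\,d\Gth\,dz,\qquad\|f\|^2=(f,f).
\]
The letter $C$ stands for constants depending only on the mid-surface and on $m$.

\section{Main results}
\label{sec:3}
Let $H_h$ be the space of fields $\Bu$ with components in $H^1(\Pi_h)$ such that
$u_\Gth$ and $u_z$ are periodic in $\Gth$, that is, have equal traces at $\Gth=0$
and $\Gth=p$. The boundary conditions of \cite{grha18} are
\begin{align*}
V_h^1&=\{\Bu\in H_h:\ u_t=u_\Gth=0\text{ at }z=L_\pm,\quad
u_z=0\text{ at }z=L_-\},\\
V_h^2&=\{\Bu\in H_h:\ u_\Gth=u_z=0\text{ at }z=L_\pm\}.
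\end{align*}
The following are Theorems 3.1--3.3 of \cite{grha18}. In all of them the shell
satisfies (\ref{abc}).

\begin{theorem}
\label{th:1}
For all $h\in(0,h_0]$ and all $\Bu\in V_h^1$,
\begin{equation}
\label{K15}
\|\BG\|^2\le C\left(\frac{\|u_t\|\|\BE\|}{h}+\|\BE\|^2\right)
\end{equation}
and
\begin{equation}
\label{K2}
\|\BG\|^2\le Ch^{-2}\|\BE\|^2.
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:2}
Let $\Gk_\Gth>0$. Then for all $h\in(0,h_0]$, every $\Bu\in V_h^1\cup V_h^2$
satisfies (\ref{K15}) and
\begin{equation}
\label{K32}
\|\BG\|^2\le Ch^{-3/2}\|\BE\|^2.
\end{equation}
\end{theorem}

The exponents cannot be improved.

\begin{theorem}
\label{th:3}
Let $h\in(0,h_0]$.
\begin{enumerate}
\item[(i)] If $\Gk_\Gth=0$ on a nonempty open part of the mid-surface, then some
nonzero $\Bu\in V_h^1\cap V_h^2$ satisfies $\|\BE\|^2\le Ch^2\|\BG\|^2$.
\item[(ii)] Whatever $\Gk_\Gth$ is, some nonzero $\Bu\in V_h^1\cap V_h^2$
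satisfies $\|\BE\|^2\le Ch^{3/2}\|\BG\|^2$.
\end{enumerate}
\end{theorem}

Thus $K(V_h^1)$ and $K(V_h^2)$ are of order $h^{3/2}$ when $\Gk_\Gth>0$. Part (ii)
is slightly more general than in \cite{grha18}, where $\Gk_\Gth>0$ is assumed and
$a$, $b$, $c$ are smooth.

\begin{remark}
As noted in \cite{grha18}, periodicity may be replaced by the condition
$u_\Gth=0$ at $\Gth=0$ and $\Gth=p$. Sections~\ref{sub:t}--\ref{sub:end}
and~\ref{sec:6} cover this case as they stand: every boundary term at $\Gth=0,p$
contains $u_\Gth$ or its derivative along the boundary, and our test fields
vanish there.
\end{remark}

\section{Proofs of Theorems~\ref{th:1} and \ref{th:2}}
\label{sec:4}
Let $\Bu\in V_h^1\cup V_h^2$. The boundary conditions act on each component
separately and on whole faces of the box, so by density we may take $u_t$,
$u_\Gth$, $u_z$ smooth on $\Pi_h$. Until Section~\ref{sub:open} we assume that
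$u_t$ is periodic in $\Gth$ as well. This is automatic when the shell is closed
in the $\Gth$ direction, like a cylinder or a cone. Set
\[
N=\|\BE\|^2+\|u_t\|\|\BE\|,\qquad M=\|\BE\|^2+\frac{\|u_t\|\|\BE\|}{h},
\qquad\text{so that}\quad N\le M\le\frac Nh.
\]
Inequality (\ref{K15}) says that $\|\BG\|^2\le CM$. The matrices $\BG$ and $\BE$
have the same diagonal, so we must estimate three pairs of off-diagonal entries.
For each pair we use Green's formula
\begin{equation}
\label{green}
\int_R(v_{,x}w_{,y}-v_{,y}w_{,x})\,dx\,dy=\oint_{\partial R}v\,dw,
\end{equation}
valid for continuous, piecewise smooth functions on a rectangle $R$. A side on
which $v$ or $w$ vanishes contributes nothing to the boundary integral, and two
opposite sides cancel if both functions are periodic.

Since $u_z=0$ at $z=L_-$, the Poincar\'e inequality in $z$ gives
$\|u_z\|\le C\|u_{z,z}\|\le C\|\BE\|$. The $\Gth\Gth$ entry of (\ref{grad}) can
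therefore be written as
\begin{equation}
\label{hoop}
u_{\Gth,\Gth}+cu_t=g,\qquad\text{where}\quad g=JE_{\Gth\Gth}-au_z,\quad
\|g\|\le C\|\BE\|.
\end{equation}

The free faces are handled by the next lemma, whose short proof is given in
Section~\ref{sec:5}.

\begin{lemma}
\label{lem:T}
Let $I$ be an interval of length $\ell$ and let $0<\Ge\le1/2$. There are linear
operators $T$, $P$, $Q$ on $L^2(I)$, with operator norms $\|\Id-T\|\le\Ge$ and
$\|P\|,\|Q\|\le2/\Ge$, such that for every $f\in H^1(I)$
\[
Tf\in H_0^1(I),\qquad(Tf)'=Pf'+\ell^{-1}Qf.
\]
If $f$ is smooth, then $Tf$ is piecewise smooth, with break points independent
of $f$.
\end{lemma}

Fix $\Ge\le m/6$, independent of $h$ and $\Bu$. Let $T$ act in the variable
$t\in I_h$, and put $\phi=Tu_t$. Then $\phi=0$ at $t=\pm h/2$, and
$\|\phi\|\le2\|u_t\|$. Since $T$ commutes with derivatives in $\Gth$ and $z$, and
$u_{t,t}=E_{tt}$, we have
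\begin{equation}
\label{phi}
\|u_{t,\Gth}-\phi_{,\Gth}\|\le\Ge\|u_{t,\Gth}\|,\qquad
\|u_{t,z}-\phi_{,z}\|\le\Ge\|u_{t,z}\|,\qquad
\|\phi_{,t}\|\|\BE\|\le CM.
\end{equation}

\subsection{The $t=\mathrm{const}$ cross-section}
\label{sub:t}
\begin{lemma}
\label{lem:t}
$\|G_{\Gth z}\|^2+\|G_{z\Gth}\|^2+\|u_\Gth\|^2\le CN$.
\end{lemma}
\begin{proof}
We argue as in \cite{grha18}. Since $u_\Gth=0$ at $z=L_\pm$ and $a$ does not
depend on $z$, we have $(au_\Gth,u_{\Gth,z})=0$. By (\ref{green}) for the pair
$u_\Gth$, $u_z$, and by (\ref{hoop}),
\[
(JG_{z\Gth},G_{\Gth z})=(u_{z,\Gth},u_{\Gth,z})=(u_{z,z},u_{\Gth,\Gth})
=(E_{zz},g-cu_t).
\]
This is at most $CN$ in absolute value. Hence
\[
m(\|G_{\Gth z}\|^2+\|G_{z\Gth}\|^2)\le
4(JE_{\Gth z},E_{\Gth z})-2(JG_{z\Gth},G_{\Gth z})\le CN.
\]
Finally, $\|u_\Gth\|\le C\|u_{\Gth,z}\|=C\|G_{\Gth z}\|$ by the Poincar\'e
inequality.
\end{proof}

\subsection{The $\Gth=\mathrm{const}$ cross-section}
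\begin{lemma}
\label{lem:theta}
$\|u_{t,z}\|^2+\|u_{z,t}\|^2\le CM$.
\end{lemma}
\begin{proof}
The function $\phi$ vanishes at $t=\pm h/2$. At each of the ends $z=L_\pm$ either
$u_z$ vanishes, or $u_t$ does, and then so does $\phi$. Thus (\ref{green}) gives
$(\phi_{,z},u_{z,t})=(\phi_{,t},E_{zz})$, and by (\ref{phi})
\[
|(u_{t,z},u_{z,t})|\le\Ge\|u_{t,z}\|\|u_{z,t}\|+CM.
\]
Therefore
\[
\|u_{t,z}\|^2+\|u_{z,t}\|^2=4\|E_{tz}\|^2-2(u_{t,z},u_{z,t})
\le CM+\Ge(\|u_{t,z}\|^2+\|u_{z,t}\|^2),
\]
and the last term is absorbed on the left.
\end{proof}

\subsection{The $z=\mathrm{const}$ cross-section}
\begin{lemma}
\label{lem:z}
$\|u_{t,\Gth}\|^2+\|u_{\Gth,t}\|^2\le CM$.
\end{lemma}
\begin{proof}
By (\ref{grad}), $u_{t,\Gth}+Ju_{\Gth,t}=2JE_{t\Gth}+cu_\Gth$. We square this
equality, divide by $J$ and integrate. By (\ref{m}) and Lemma~\ref{lem:t},
\begin{equation}
\label{square}
m(\|u_{t,\Gth}\|^2+\|u_{\Gth,t}\|^2)\le CN-2(u_{t,\Gth},u_{\Gth,t}).
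\end{equation}
Both $\phi$ and $u_\Gth$ are periodic in $\Gth$, and $\phi=0$ at $t=\pm h/2$. Using
(\ref{green}), then (\ref{hoop}), and then an integration by parts in $t$, we get
\begin{equation}
\label{swap}
(\phi_{,\Gth},u_{\Gth,t})=(\phi_{,t},u_{\Gth,\Gth})=(\phi_{,t},g-cu_t)
=(\phi_{,t},g)+(\phi,cE_{tt}).
\end{equation}
Both terms on the right are at most $CM$ in absolute value. So, by (\ref{phi}),
\[
|(u_{t,\Gth},u_{\Gth,t})|\le\Ge\|u_{t,\Gth}\|\|u_{\Gth,t}\|+CM.
\]
We insert this in (\ref{square}) and absorb the term with $\Ge$.
\end{proof}

\subsection{Conclusion of the proof}
\label{sub:end}
Lemmas~\ref{lem:t}--\ref{lem:z} bound all off-diagonal entries of (\ref{grad}).
This proves (\ref{K15}) in both spaces.

\begin{proof}[Proof of Theorem~\ref{th:1}]
In $V_h^1$ the Poincar\'e inequality gives $\|u_t\|\le C\|u_{t,z}\|\le C\|\BG\|$.
Since also $\|\BE\|\le\|\BG\|$, inequality (\ref{K15}) yields
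$\|\BG\|^2\le C\|\BG\|\|\BE\|/h$, which is (\ref{K2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Now $\min c>0$. Multiplying (\ref{hoop}) by $u_t$ and integrating by parts in
$\Gth$, we find $(cu_t,u_t)=(g,u_t)+(u_\Gth,u_{t,\Gth})$. By Lemmas~\ref{lem:t}
and~\ref{lem:z}, and since $N\le M$,
\begin{equation}
\label{ut}
\|u_t\|^2\le C\sqrt{NM}.
\end{equation}
As $\|\BE\|^2\le N$ and $M\le N/h$, it follows that
\[
(\|u_t\|+\|\BE\|)^2\le\frac{CN}{\sqrt h}
=\frac{C}{\sqrt h}\|\BE\|(\|u_t\|+\|\BE\|).
\]
Thus $\|u_t\|\le Ch^{-1/2}\|\BE\|$, and (\ref{K15}) becomes (\ref{K32}).
\end{proof}

\subsection{Nonperiodic normal component}
\label{sub:open}
If the shell is not closed, the definition of $H_h$ allows $u_t$ to be
nonperiodic. We used its periodicity only in (\ref{swap}) and (\ref{ut}), so it
is enough to recover Lemma~\ref{lem:z} and, when $\Gk_\Gth>0$, estimate
(\ref{ut}). We apply Lemma~\ref{lem:T} a second time, with the same $\Ge$, in the
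variable $\Gth\in[0,p]$, and call the resulting operators $S$, $P$, $Q$.

The function $\psi=Su_\Gth$ vanishes at $\Gth=0,p$, and
$\psi_{,\Gth}=P(g-cu_t)+p^{-1}Qu_\Gth$. In place of (\ref{swap}) we have
\[
(\phi_{,\Gth},\psi_{,t})=(\phi_{,t},\psi_{,\Gth})
=(\phi_{,t},Pg)+(\phi,P(cE_{tt}))-p^{-1}(\phi,Qu_{\Gth,t}).
\]
The right-hand side is at most $C(M+\|u_t\|\|u_{\Gth,t}\|)$ in absolute value.
The left-hand side equals $(Tu_{t,\Gth},Su_{\Gth,t})$, which differs from
$(u_{t,\Gth},u_{\Gth,t})$ by at most $3\Ge\|u_{t,\Gth}\|\|u_{\Gth,t}\|$. Since
$3\Ge\le m/2$, (\ref{square}) and Young's inequality give
\begin{equation}
\label{open}
\|u_{t,\Gth}\|^2+\|u_{\Gth,t}\|^2\le C(M+\|u_t\|^2).
\end{equation}
Lemma~\ref{lem:z} follows once $\|u_t\|^2\le CM$. In $V_h^1$ this holds by the
Poincar\'e inequality and Lemma~\ref{lem:theta}. If $\Gk_\Gth>0$, we take $\Ge$ so
small that also $2\Ge\max c\le\min c$, and multiply (\ref{hoop}) by $Su_t$. By
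Lemma~\ref{lem:t} and (\ref{open}),
\[
\frac{\min c}{2}\|u_t\|^2\le(cu_t,Su_t)=(g,Su_t)+(u_\Gth,(Su_t)_{,\Gth})
\le CN+C\sqrt N\bigl(\sqrt M+\|u_t\|\bigr).
\]
Young's inequality now gives (\ref{ut}), and in particular $\|u_t\|^2\le CM$.
\qed

\section{The one-dimensional lemma}
\label{sec:5}
\begin{proof}[Proof of Lemma~\ref{lem:T}]
By scaling we may take $I=[0,1]$. Let $D_0$ and $D_1$ compress a function into
the intervals of length $\Ge^2$ at the two ends of $I$:
\[
(D_0f)(\Ge^2x)=f(x),\qquad(D_1f)(1-\Ge^2+\Ge^2x)=f(x),\qquad x\in[0,1],
\]
with $D_0f$ and $D_1f$ equal to zero elsewhere. The two intervals are disjoint,
so in $L^2(I)$
\begin{equation}
\label{D}
\|D_0f_0+D_1f_1\|^2=\Ge^2(\|f_0\|^2+\|f_1\|^2).
\end{equation}
Define
\[
Df=D_0\bigl((1-x)f\bigr)+D_1(xf),\qquad Tf=f-Df.
\]
Since $(1-x)^2+x^2\le1$, (\ref{D}) gives $\|D\|\le\Ge$. If $f\in H^1(I)$, then
$Df$ is continuous, because the factors $1-x$ and $x$ make it vanish at the break
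points $\Ge^2$ and $1-\Ge^2$. It agrees with $f$ at $0$ and at $1$. Hence
$Tf\in H_0^1(I)$, and by the chain rule $(Tf)'=Pf'+Qf$, where
\[
P=\Id-\Ge^{-2}D,\qquad Q=\Ge^{-2}(D_0-D_1).
\]
By (\ref{D}), $\|P\|\le1+1/\Ge$ and $\|Q\|=\sqrt2/\Ge$.
\end{proof}

\section{Proof of Theorem~\ref{th:3}}
\label{sec:6}
Both parts follow from one construction. We prescribe the rotation $\beta$ about
the rulings on a strip of width $\delta$, and recover the displacement by
integrating across the strip.

\begin{lemma}
\label{lem:ansatz}
Let $\Theta=[\Gth_0,\Gth_0+\delta]\subset[0,p]$ and $\gamma=\max_\Theta|c|$. There
is $\Bu\in V_h^1\cap V_h^2$ with $\BG\ne0$ such that
\[
\|\BE\|\le C\left(\gamma\delta^3+\frac h\delta\right)\|\BG\|,\qquad
\|u_t\|\le C\delta\|\BG\|.
\]
\end{lemma}
\begin{proof}
Fix $\eta\in C_0^\infty(L_-,L_+)$ with $\int\eta^2=1$, and a 12-dimensional
subspace $F$ of $C_0^\infty(0,1)$. Let $\CI$ denote integration in the variable
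$\Gth$ starting from $\Gth_0$. For $f\in F$ and $\Gth\in\Theta$ put
$\beta=f((\Gth-\Gth_0)/\delta)\,\eta(z)$,
\[
W=\CI(A_\Gth\beta),\qquad X=-\CI(cW),\qquad Y=\CI(cX),\qquad
Z=\CI(aX-A_\Gth X_{,z}),
\]
and
\[
u_t=W+Y,\qquad u_\Gth=X-t\beta,\qquad u_z=Z-tu_{t,z}.
\]
This field vanishes at $\Gth=\Gth_0$ and near $z=L_\pm$. We choose $f$ so that it
also vanishes at $\Gth=\Gth_0+\delta$. Since $A_\Gth=az+b$, at that value of
$\Gth$ each of $W$, $X$, $Y$ is a linear combination of $\eta$ and $z\eta$, while
$Z$ is a linear combination of $\eta$, $z\eta$, $\eta'$, $z\eta'$ and $z^2\eta'$.
The 11 coefficients are linear functionals of $f$, so they all vanish for some
$f\in F$ with $\int f^2=1$. With this $f$, the field $\Bu$ extended by zero lies
in $V_h^1\cap V_h^2$.

Substitution in (\ref{grad}) gives $G_{t\Gth}=-G_{\Gth t}=\beta$ and
\begin{align*}
E_{tt}&=E_{t\Gth}=E_{tz}=0,&
JE_{\Gth\Gth}&=cY+aZ-t(\beta_{,\Gth}+au_{t,z}),\\
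E_{zz}&=Z_{,z}-tu_{t,zz},&
2JE_{\Gth z}&=-t(J+A_\Gth)\beta_{,z}.
\end{align*}
All norms on $F$ are equivalent, so $|f|+|f'|\le C$, although $f$ depends on
$\Theta$. Hence $|\beta_{,\Gth}|\le C/\delta$. Each application of $\CI$ gains a
factor $\delta$, so
\[
|\beta|\le C,\qquad|W|\le C\delta,\qquad|X|\le C\gamma\delta^2,\qquad
|Y|+|Z|\le C\gamma\delta^3,
\]
and the same bounds hold for the $z$-derivatives of these functions. Since
$|t|\le h$ and $\delta\le p$, we obtain $|\BE|\le C(\gamma\delta^3+h/\delta)$ and
$|u_t|\le C\delta$. The support of $\Bu$ has measure at most $Ch\delta$, while
$\|\BG\|^2\ge\|\beta\|^2=h\delta$. The lemma follows.
\end{proof}

In part (i) the function $c$ vanishes on an interval $\Theta$ independent of $h$.
Then $\gamma=0$, and the lemma gives $\|\BE\|\le Ch\|\BG\|$. In part (ii) we take
$\Theta=[0,ph^{1/4}]$ and get $\|\BE\|\le Ch^{3/4}\|\BG\|$. This proves
Theorem~\ref{th:3}. \qed

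\medskip
In both cases $\|u_t\|\|\BE\|\le Ch\|\BG\|^2$ and $\|\BE\|/\|\BG\|\to0$ as
$h\to0$. The same fields therefore show that the factor $1/h$ in (\ref{K15}) is
optimal.

\begin{thebibliography}{99}

\bibitem{ahh}
Zh.~Avetisyan, D.~Harutyunyan, and N.~Hovsepyan.
\newblock Rigidity of a thin domain depends on the curvature, width, and
boundary conditions.
\newblock arXiv:2006.08840, 2020.

\bibitem{bcc12}
A.-S. Bonnet-Ben~Dhia, L.~Chesnel, and P.~Ciarlet, Jr.
\newblock $T$-coercivity for scalar interface problems between dielectrics and
metamaterials.
\newblock {\em ESAIM Math. Model. Numer. Anal.}, 46:1363--1387, 2012.

\bibitem{bcn}
G.~Buttazzo, G.~Cardone, and S.~A. Nazarov.
\newblock Thin elastic plates supported over small areas. I. Korn's inequalities
and boundary layers.
\newblock arXiv:1507.03903, 2015.

\bibitem{grha14}
Y.~Grabovsky and D.~Harutyunyan.
\newblock Exact scaling exponents in Korn and Korn-type inequalities for
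cylindrical shells.
\newblock {\em SIAM J. Math. Anal.}, 46(5):3277--3295, 2014.

\bibitem{grha18}
Y.~Grabovsky and D.~Harutyunyan.
\newblock Korn inequalities for shells with zero Gaussian curvature.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35(1):267--282,
2018. Theorem numbers refer to arXiv:1602.03601.

\bibitem{grtr07}
Y.~Grabovsky and L.~Truskinovsky.
\newblock The flip side of buckling.
\newblock {\em Contin. Mech. Thermodyn.}, 19(3-4):211--243, 2007.

\bibitem{haru17}
D.~Harutyunyan.
\newblock Gaussian curvature as an identifier of shell rigidity.
\newblock {\em Arch. Ration. Mech. Anal.}, 226, 2017. arXiv:1606.03613.

\bibitem{haru18}
D.~Harutyunyan.
\newblock On the Korn interpolation and second inequalities in thin domains.
\newblock {\em SIAM J. Math. Anal.}, 50, 2018. arXiv:1709.04572.

\bibitem{kovo85}
R.~V. Kohn and M.~Vogelius.
\newblock A new model for thin plates with rapidly varying thickness. II: A
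convergence proof.
\newblock {\em Quart. Appl. Math.}, 43:1--22, 1985.

\bibitem{nits81}
J.~A. Nitsche.
\newblock On Korn's second inequality.
\newblock {\em RAIRO Anal. Num\'er.}, 15(3):237--248, 1981.

\bibitem{yao}
P.-F. Yao.
\newblock Optimal exponentials of thickness in Korn's inequalities for parabolic
and elliptic shells.
\newblock {\em Ann. Mat. Pura Appl.}, 200, 2021. arXiv:1807.11114.

\end{thebibliography}
\end{document}
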